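# Optimal differential potentials for TT tensors and linearised constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed manifold of dimension $n\ge3$ with a generic metric, the transverse traceless (TT) tensors are exactly the image of a differential operator of order $\max(2,7-n)$, and this order is minimal. For TT tensors, divergence-free symmetric tensors and the linearised Einstein constraints, we characterise the backgrounds admitting a potential with exact complex symbol, and we compute the smallest possible cokernel on them. These backgrounds include all real-analytic metrics and all spacelike slices of Kerr. Finally, every closed manifold of dimension at least three carries a smooth metric for which no potential has finite-dimensional cokernel.

## 1. Introduction

Manifolds are connected, without boundary, and of dimension $n\ge3$. Differential operators are linear, with smooth coefficients, and have finite order on each compact set. Let $D:\Gamma(E)\to\Gamma(G)$ be one of the following:

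* the conformal Killing operator $\mathring L$, with values in the bundle $\mathring S$ of trace-free symmetric 2-tensors, so that $\ker D^*=\mathrm{TT}$;
* the Killing operator $LX=L_Xg$, so that $\ker D^*$ consists of the divergence-free symmetric tensors;
* the adjoint of the linearised Einstein constraint operator at data $(g,K)$.

Following Delay [D], a **machine** is a differential operator $\mathcal P$ with $D^*\mathcal P=0$, or equivalently $\mathcal P^*D=0$. A TT machine is **elliptic** if, for all real $\xi\ne0$, the symbol $\sigma_\xi(\mathcal P^*)$ is injective on $\mathrm{TT}_\xi=\{k\in\mathring S:k(\xi,\cdot)=0\}$.

### Previous results

Beig [B] and Beig–Chruściel [BC] constructed potentials on conformally flat and constant curvature 3-manifolds. Delay [D] constructs TT machines whose image has finite codimension on closed Einstein, conformally flat, Ricci-parallel and Bach-flat manifolds (the last also Cotton-flat if $n\neq4$). He does the same for the constraints on closed slices of constant curvature spacetimes. He obtains only a local construction on Ricci solitons, has no explicit machine for generic metrics, and leaves the slices of Kerr open.

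On the dual side, Khavkine [K1], building on Spencer and Goldschmidt, constructs a locally exact compatibility complex for any finite-type operator under a regularity hypothesis, without determining its minimal order. Explicit complexes are known for the spacetime Killing operator of Kerr [AABKW] and for the conformal-to-Einstein operator with generic Weyl tensor [KS]. Costanza–Eastwood–Leistner–McMillan [CELM] divide the Calabi operator by the range of the curvature. They decide when the resulting second-order operator is exact on Riemannian and Lorentzian locally symmetric spaces.

### New results

**Theorem A.** *Let $M^n$ be closed, and put $m=4$ if $n=3$, $m=3$ if $n=4$, and $m=2$ if $n\ge5$. For a $C^\infty$-open and dense set of metrics:*

1. *there is an elliptic TT machine $\mathcal P$ of order $m$ with $\operatorname{Im}\mathcal P=\mathrm{TT}$;*
2. *every TT machine of order less than $m$ is identically zero.*

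*For $n\ge5$, write $\mathrm{Rm}=W+A\owedge g$ with the conventions of [D]. The TT tensors are then exactly the tensors*
$$(\mathcal P\Psi)_{ad}=\operatorname{Sym}_{ad}\Big(\nabla^b\nabla^c\Psi_{abcd}+A^{bc}\Psi_{abcd}-\tfrac12\Psi_{abce}W_d{}^{bce}\Big).\tag{1}$$
*Here $\Psi$ is any section of the bundle of algebraic Weyl tensors that are orthogonal to $W$, to all $\nabla_vW$, and to $\mathfrak{so}(n)\cdot W$.*

For the second theorem, let $d_\beta$ be the orders of the components $D_\beta$ of $D$. The order is $1$ for $L$ and $\mathring L$, and the orders are $(2,1)$ for the constraints. An operator $S=(S_\beta)$ on $G$ has **weight** $\le N$ if $\operatorname{ord}S_\beta\le N-d_\beta$, and $\sigma(S)$ denotes the corresponding principal part.

A machine is **$\mathbb C$-exact** if, for some weight, $\ker\sigma_\zeta(\mathcal P^*)=\operatorname{im}\sigma_\zeta(D)$ for all complex $\zeta\neq0$. For TT machines and real $\zeta$, this condition is ellipticity. We call $D$ **regular** if the space of formal power series solutions of $DX=0$ at a point has dimension independent of the point.

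**Theorem B.**

1. *On a closed manifold, a $\mathbb C$-exact machine exists if and only if $D$ is regular.*
2. *Let $D$ be regular, on any manifold $M$. Its local solutions form a local system $\mathcal K$. There is a machine $\mathcal P$, $\mathbb C$-exact if $M$ is closed, whose image on each open set $U$ contains the image of every other machine, and*
$$\ker D^*/\operatorname{Im}\mathcal P\cong H^{n-1}(U;\mathcal K^*\otimes\mathrm{or}),$$
*where $\mathrm{or}$ is the orientation system. The same holds with compact supports. For closed $M$ the codimension is $\dim H^1(M;\mathcal K)<\infty$, which is zero if $\pi_1M$ is finite.*
3. *The operators $L$ and $\mathring L$ are regular for real-analytic metrics and for the metrics of Theorem A. For the constraints, $D$ is regular on every smooth spacelike hypersurface of a real-analytic vacuum spacetime, with any cosmological constant.*

Regularity of $\mathring L$ is local and conformally invariant. Einstein metrics, Ricci-parallel metrics and Ricci solitons are analytic [DK, I]. So Theorem B gives the optimal cokernel on all of these, and for TT tensors on conformally flat manifolds. For example:

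* On a Ricci-flat K3 surface, the operator $P$ of [D] misses the 57 infinitesimal Einstein deformations. Ours is onto.
* On every compact gradient Ricci soliton with potential $f$, $e^f\mathcal P$ produces all tensors with vanishing weighted divergence, up to a finite-dimensional space.
* On any spacelike slice of Kerr diffeomorphic to $\mathbb R\times S^2$, the cokernel has dimension 2 (4 for Schwarzschild). Since $H^2_c(\mathbb R\times S^2)=0$, every compactly supported solution of the linearised constraints has a compactly supported potential.

Some hypothesis on the metric is unavoidable.

**Theorem C.** *Every closed manifold carries a smooth metric for which the sum of the images of all TT machines has infinite codimension in $\mathrm{TT}$. The same holds for divergence-free symmetric tensors.*

**Borrowed ideas.** The operator in Theorem A is a conformal analogue of the quotient construction of [CELM]. The new points are its generic ellipticity and surjectivity, and the sharp order. Generic absence of conformal Killing fields is proved in [BCS], and generic differential inverses go back to Gromov [G, §2.3.8].

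In Theorem B, the operator $\mathfrak A_0$ of §5.2 is Khavkine's [K1], and Killing sheaf cohomology appears in [K2]. The use of the Nullstellensatz is as in [IMOT], and regularity of the analytic Killing equation is due to Nomizu [N]. We add the equivalence (1), optimality among all machines, and the constraint case. Theorem B gives no bound on the order.

## 2. Jets of the conformal Killing operator

Let $\Omega$ be the $(1,3)$ Weyl tensor if $n\ge4$, and the $(0,3)$ Cotton tensor if $n=3$. It has order $r=2$, respectively $r=3$. Thus $m=r$ for $n\ge5$ and $m=r+1$ for $n\le4$. Since $\Omega$ is natural and conformally invariant, its linearisation satisfies
$$\Omega'(\mathring LX)=L_X\Omega.\tag{2}$$
Let $\mathcal W$ be the space of algebraic Weyl (or Cotton) tensors, and put
$$s=\operatorname{rank}\mathring S=\tfrac12(n-1)(n+2),\qquad \tau=\dim\mathrm{TT}_\xi=s-n,\qquad w=\dim\mathcal W.$$
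Then $w=5$ for $n=3$, and $w=\frac1{12}n(n+1)(n+2)(n-3)$ otherwise. The algebra $\mathfrak{co}(n)$ acts on $\mathcal W$ by $B\cdot\omega=L_{Bx}\omega$. The identity acts as $r$, and $\mathfrak{so}(n)$ acts skew-symmetrically with no non-zero invariant vector.

On flat $\mathbb R^n$, write $\mathring L_0$ and $\mathsf C$ for $\mathring L$ and $\Omega'$. Let $\mathcal S_d$ be the space of $\mathring S$-valued homogeneous polynomials of degree $d$. We use two classical facts [GG].

* **Liouville's theorem.** The kernel of $\mathring L_0$ consists of the fields $v+Bx+X_a$, with $B\in\mathfrak{co}(n)$ and $X_a=2\langle a,x\rangle x-|x|^2a$.
* **The linearised Weyl–Schouten theorem.** An element of $\mathcal S_d$ lies in $\ker\mathsf C$ if and only if it is $\mathring L_0$ of a homogeneous field of degree $d+1$.

We have $\mathsf C\mathcal S_r=\mathcal W$. Put $\mathcal W_1=\mathsf C\mathcal S_{r+1}\subset\mathbb R^n\otimes\mathcal W$. The two facts give its dimension:

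* For $n=4$ it is $180-140=40$, so $\mathcal W_1=\mathbb R^4\otimes\mathcal W$.
* For $n=3$ it is $75-63=12$. So $\mathcal W_1$ consists of all divergence-free linear Cotton–York tensors, and is the sum of the spin 2 and spin 3 representations.

For $v\neq0$ the map $\partial_v:\mathcal W_1\to\mathcal W$ is onto, because $\partial_v:\mathcal S_{r+1}\to\mathcal S_r$ is onto.

Define
$$\mathcal Y=\{\xi^m\otimes k:\xi\neq0,\ k\in\mathrm{TT}_\xi\}\subset\mathcal S_m,\qquad Y=\mathsf C\mathcal Y.$$
The map $\mathsf C$ does not vanish on $\mathcal Y\setminus0$. Indeed, for $\xi=e_1$, the component $W_{1a1b}$ (or $C_{ab1}$) of its symbol is a non-zero multiple of $k_{ab}$. So $\mathcal Y$ and $Y$ are closed semialgebraic cones, of dimension at most $n-1+\tau=s-1$.

**Lemma 1.** *For a 2-plane $P$ of covectors, the space $Y_P=\mathsf C(S^mP\otimes\mathring S)$ has dimension $(m+1)s-(m+2)n$.*

*Proof.* Take $P=\langle e_1,e_2\rangle$. It suffices to show that if $X$ is homogeneous of degree $m+1$ and $\mathring L_0X$ depends only on $x_1,x_2$, then so does $X$.

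For $i\ge3$, the field $\partial_iX$ is conformal Killing of degree $m$, so it vanishes if $m\ge3$. If $m=2$, write $\partial_iX=X_{a_i}$. The skew part of $\partial_jX_{a_i}=\partial_iX_{a_j}$ gives $a_i\wedge e_j=a_j\wedge e_i$ for $i,j\ge3$. There are at least three such indices. Hence $a_i=c_ie_i$ with $c_i=-c_j$ for $i\ne j$, and all $a_i$ vanish. ∎

At a point $p$ of $(M,g)$, let $\pi_d:J^{d+1}_pTM\to J^d_p\mathring S$ be the map $j^{d+1}X\mapsto j^d\mathring LX$. Put
$$V=\{\nabla_v\Omega+B\cdot\Omega:\ v\in T_pM,\ B\in\mathfrak{co}(n)\}\subset\mathcal W.$$

**Lemma 2.** *The map $\pi_d$ is onto for $d<r$, and $\mathsf C$ induces an isomorphism $\operatorname{coker}\pi_r\cong\mathcal W/V$.*

*Proof.* Use normal coordinates. Adding to $X$ a homogeneous field $X'$ of degree $d+1$ changes $\mathring LX$ by $\mathring L_0X'+O(|x|^{d+1})$. For $d<r$, the term $\mathring L_0X'$ is an arbitrary element of $\mathcal S_d$. This proves the first claim. It also shows that every $v+Bx$ with $B\in\mathfrak{co}(n)$ extends to a field with $\mathring LX=O(|x|^r)$.

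Thus $\operatorname{coker}\pi_r$ is the quotient of $\mathcal S_r$ by the degree $r$ terms of the tensors $\mathring LX$ that are $O(|x|^r)$. This subspace contains $\ker\mathsf C$, and by (2) its image under $\mathsf C$ is $V$. ∎

## 3. Two generic conditions

Consider the following open conditions on the $(m+1)$-jet of $g$ at $p$.

| | $n\ge5$ | $n=3,4$ |
|---|---|---|
| **(E)** | $\nabla_v\Omega+B\cdot\Omega\in Y$ only if $(v,B)=0$ | $\pi_m^{-1}(\mathcal Y)=\{0\}$ |
| **(G)** | $\nabla_v\Omega\notin Y_P$ for all $v\ne0$ and all $P$ | $V=\mathcal W$ |

**Lemma 3.** *The jets violating (E) form a closed semialgebraic set of codimension greater than $n$. Those violating (G) form a closed semialgebraic set of positive codimension.*

*Proof.* Both sets are semialgebraic by the Tarski–Seidenberg theorem. We may count among the jets with $g(0)=\delta$.

The pair $(\Omega_0,\Omega_1)=(\Omega,\nabla\Omega)(p)$ lies in $\mathcal W\oplus\mathcal W_1$. For $n\ge4$ this is seen in normal coordinates, and for $n=3$ it holds because the Cotton–York tensor is divergence free. Adding terms of degrees $r$ and $r+1$ to $g$ shows that this pair is a submersive function of the jet. So we may also count in $\mathcal W\oplus\mathcal W_1$.

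We use two rules. The preimage of a set of dimension $y$ under an affine map of rank $\rho$ has codimension at least $\rho-y$. A union over $t$ parameters lowers codimension by at most $t$.

**Condition (E) for $n\ge5$.** Fix $(v,B)\neq0$ up to scale, and let $\rho$ be the rank of $(\Omega_0,\Omega_1)\mapsto\partial_v\Omega_1+B\cdot\Omega_0$.

If $v\ne0$ or $B\notin\mathfrak{so}(n)$, then $\rho=w\ge n(n+2)$. There are $s+1$ parameters, so the codimension is at least $w-2s\ge n+2$.

It remains to treat $v=0$ and $0\ne B\in\mathfrak{so}(n)$.

*Suppose $n=5$.* Then $\mathcal W_{\mathbb C}=S^4\mathbb C^4$, where $B$ has eigenvalues $\pm i\alpha,\pm i\beta$ on the spinors $\mathbb C^4$. Its eigenvalues on $\mathcal W_{\mathbb C}$ are $i(k\alpha+l\beta)$ with $|k|+|l|=0,2,4$, of multiplicities $3,2,1$ respectively.

* If $\alpha\beta(\alpha^2-\beta^2)\neq0$, the kernel has dimension at most 5. The codimension is at least $30-13-9=8$.
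* Otherwise the kernel has dimension 9, and up to scale $B$ lies in one of two 6-dimensional orbits. The codimension is at least $26-13-6=7$.

*Suppose $n\ge6$.* It suffices to prove
$$\rho>n+(s-1)+\tbinom n2-1=n^2+n-3.$$
Put $B$ in a Cartan subalgebra and choose a root $e_i\pm e_j$ that does not vanish on $B$. Decompose $\mathcal W_{\mathbb C}$ into irreducible modules for the corresponding $\mathfrak{sl}_2$, each spanned by weight vectors. On each of them $B$ has distinct eigenvalues. So $\rho$ is at least the rank of the nilpotent root vector.

Put $\nu=n-4$ and $c=3+\binom\nu2$, and let $[k]$ denote the $k$-dimensional irreducible module. Then $\mathbb C^n=2[2]+\nu[1]$ and $\Lambda^2=[3]+2\nu[2]+c[1]$. By the Clebsch–Gordan rule, the ranks of the root vector on $S^2\Lambda^2$, $\Lambda^4$ and $S^2$ are respectively
$$4+10\nu+4\nu^2+2c(\nu+1),\qquad 2\Big(\nu+\tbinom\nu2+\tbinom\nu3\Big),\qquad 6+2\nu.$$
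Since $S^2\Lambda^2=\mathcal W\oplus\Lambda^4\oplus S^2$ and $\nu\ge2$,
$$\rho\ge4+12\nu+4\nu^2+\tfrac23(\nu^3-\nu)>\nu^2+9\nu+17=n^2+n-3.$$

**Condition (E) for $n=3,4$.** Put $e=\dim J^m\mathring S-\dim J^{m+1}TM$. This is $175-168=7$ for $n=3$, and $315-280=35$ for $n=4$. Suppose that $j^m\mathring LX\in\mathcal Y$ with $j^{m+1}X\ne0$.

*Case $X(p)\ne0$.* Then $j^m(L_Xg+fg)\in\mathcal Y$ for some function $f$. Fix $(j^{m+1}X,j^mf)$ up to scale. The affine map $j^{m+1}g\mapsto j^m(L_Xg+fg)$ is onto $J^mS^2$, as one sees by solving a transport equation with $g=\delta$ on a hyperplane transverse to $X$. The codimension is therefore at least $e-(s-1)+1$. This equals $4$ for $n=3$ and $28$ for $n=4$.

*Case $X(p)=0$.* We may assume $\Omega_0\ne0$, since $w>n$. In normal coordinates $X=Bx+X_a+O(|x|^3)$ with $B\in\mathfrak{co}(n)$. The terms of degrees 0 and 1 in (2) give
$$B\cdot\Omega_0=0,\qquad B\cdot\Omega_1+L_{X_a}\Omega_0=\mathsf C(j^m\mathring LX)\in Y,\tag{3}$$
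where
$$(L_{X_a}\Omega_0)(x)=2r\langle a,x\rangle\Omega_0+2(xa^T-ax^T)\cdot\Omega_0.\tag{4}$$
Pairing the first equation of (3) with $\Omega_0$ shows that $B$ is skew.

We claim that $B\ne0$. Otherwise (4) lies in $Y$, so it has the form $\langle\xi,x\rangle\omega$ with $\omega\in\mathcal W$. If $a\neq0$, pairing with $\Omega_0$ gives $\xi\parallel a$. Then $\Omega_0$ is killed by all $xa^T-ax^T$ with $x\perp a$. These matrices generate $\mathfrak{so}(n)$, which contradicts $\Omega_0\neq0$. So $a=0$, and (3) gives $j^m\mathring LX=0$. Since $X=O(|x|^3)$, Liouville's theorem gives $j^{m+1}X=0$. This contradiction proves the claim.

Let $\rho_0,\rho_1$ be the ranks of $B$ on $\mathcal W,\mathcal W_1$. By (3), the codimension is at least
$$\rho_0+\rho_1-(s-1+n)-\big(\tbinom n2-1\big).$$
For $n=3$ this is $4+10-7-2=5$. For $n=4$, the matrix $B$ has a non-zero component in one factor $\mathfrak{su}(2)$, so $\rho_0\ge4$. The corresponding spinor space $\mathbb C^2$ is a tensor factor of $\mathcal W_1\otimes\mathbb C$ on which $B$ has distinct eigenvalues, so $\rho_1\ge20$. The codimension is at least $24-12-5=7$.

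**Condition (G).** For $n\ge5$, Lemma 1 gives codimension at least
$$w-(3s-4n)-(n-1)-2(n-2)=w-3s+n+5.$$
This equals 3 for $n=5$, and it is positive for $n\ge6$ because then $w>3s$.

For $n\le4$ the failure of (G) is an algebraic condition, so one example with $V=\mathcal W$ suffices. Take the Cotton–York tensor, or both $W^\pm$, with simple eigenvalues. Then $\mathfrak{co}(n)\cdot\Omega_0$ has codimension 1, respectively 3. By the description of $\mathcal W_1$, we can choose $\Omega_1$ so that the tensors $\partial_v\Omega_1$ supply the missing directions. ∎

Let $q:J^m\mathring S\to F=\operatorname{coker}\pi_m$ be the quotient map, extended to $J^mS^2$ by taking trace-free parts. Define
$$\mathfrak A=q\circ j^m,\qquad\text{so that}\qquad\mathfrak A\mathring L=0.$$
Where (E) holds, the following statements are immediate for $n\le4$, and follow from (2) and Lemma 2 for $n\ge5$.

* The map $\pi_m$ has constant rank, so $F$ is a vector bundle.
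* The map $q$ is injective on each $\xi^m\otimes\mathrm{TT}_\xi$, so $\mathfrak A^*$ is an elliptic machine. In particular $E_\xi=q(\xi^m\otimes S^2)$ has dimension $\tau$.
* Elements of $\ker\pi_m$ have $X(p)=0$. Hence there is an operator $H$ of order at most $m$, which can be chosen to depend smoothly on $g$, with
$$H\mathring LX=X\quad\text{for all }X.\tag{5}$$

**Lemma 4.** *If (E) and (G) hold at $p$, then $\dim q(S^mP\otimes\mathring S)>\tau$ for every 2-plane $P$.*

*Proof.* On $\mathcal S_m$ the map $q$ factors as $\bar q\circ\mathsf C$. Put $N=\ker\bar q$. We must bound $\dim Y_P-\dim(N\cap Y_P)$ from below.

For $n\ge5$, the space $N=V$ has dimension $s+2$, and (G) gives $\dim(N\cap Y_P)\le s+2-n$. The resulting bound is $2s-3n-2$. It exceeds $s-n$ because $s>2n+2$.

For $n\le4$, the map $\pi_{m-1}$ is onto by (G) and Lemma 2. So $\bar q:\mathcal W_1\to F$ is onto. By (E), $\dim F=e$, and hence $\dim N=5$ in both dimensions. For $n=4$ the bound is $16-5>5=\tau$.

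For $n=3$ we have $\dim Y_P=7$ and $\tau=2$, so it suffices to show $N\not\subset Y_P$. Choose $a\ne0$ annihilated by $P$. In normal coordinates $\mathring LX_a=O(|x|^3)$, and by (2) its cubic term lies in $\ker\mathsf C$. So some $X=X_a+O(|x|^4)$ satisfies $\mathring LX=O(|x|^4)$. By (2) again, $L_{X_a}\Omega_0\in N$. By (4), its derivative $\partial_a$ equals $2r|a|^2\Omega_0$, which is non-zero by (G). But $\partial_a$ annihilates $Y_P$. ∎

## 4. Proof of Theorem A

Cover $M$ by finitely many compact coordinate balls, and choose Whitney stratifications of the two sets in Lemma 3. By Thom's transversality theorem, the metrics whose jets are transverse to all strata over these balls form an open dense set $\mathcal U$. For $g\in\mathcal U$, condition (E) holds everywhere and (G) holds on a dense subset of $M$.

**Minimality.** If $\mathcal P$ is a TT machine of order less than $m$, then $\mathcal P^*$ is a bundle map on $J^{m-1}\mathring S$ that kills $\operatorname{im}\pi_{m-1}$. By Lemma 2, $\pi_{m-1}$ is onto wherever (G) holds. So $\mathcal P=0$ by continuity.

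**Surjectivity.** For $g\in\mathcal U$, the operator $\square=\mathfrak A^*\mathfrak A+(\mathring L\mathring L^*)^m$ on $\mathring S$ is elliptic and self-adjoint. Its kernel is $\mathcal H_g=\ker\mathfrak A\cap\mathrm{TT}$. Its Green operator $\mathsf G$ commutes with both summands, so
$$\mathrm{TT}=\operatorname{Im}\mathfrak A^*\oplus\mathcal H_g.$$
Since $\dim\mathcal H_g$ is upper semicontinuous, the set where $\mathcal H_g=0$ is open. Suppose it is not dense. Minimising the dimension over an open set that it misses, we find $g\in\mathcal U$ near which $\dim\mathcal H$ is constant and positive. We derive a contradiction from a second variation.

*Step 1: fixing the gauge.* Take $0\ne h\in\mathcal H_g$ and put $\tilde h=h-\mathring LHh$. This is non-zero because $h\perp\operatorname{Im}\mathring L$. We have $\mathfrak A\tilde h=0$ and, by (5), $H\tilde h=0$. So at each point $x$,
$$j^m_x\tilde h=j^m_x(L_Zg+fg)\quad\text{for some }Z,f\text{ with }Z(x)=0.\tag{6}$$
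Choose a point $p$ where $\tilde h(p)\ne0$ and (G) holds. Choose coordinates centred at $p$, and identify the jet spaces at nearby points by translation.

Jets of conformal factors, together with jets of diffeomorphisms fixing the base point, form a Lie group acting on $m$-jets of metrics. The tangent spaces to its orbits consist of the jets on the right of (6). Where (E) holds, the stabiliser algebra is isomorphic to $\ker\pi_m$. So the orbits near $j^m_pg$ have constant dimension.

By the Frobenius theorem there is a submersion $I$, defined near $j^m_pg$, such that $\ker dI$ is the tangent space to the orbits. On a small neighbourhood $U$ of $p$ we then have $q=\theta\circ dI_{j^mg}$ for a smooth bundle map $\theta$.

*Step 2: varying the metric.* Let $k\in C_c^\infty(U;S^2)$ and $g_t=g+tk$. The kernels $\mathcal H_{g_t}$ have constant dimension for small $t$. Their spectral projections therefore give a smooth family $h_t\in\mathcal H_{g_t}$ with $h_0=h$. Form $\tilde h_t$ as in Step 1, and put $u=\partial_t\tilde h_t|_{t=0}$.

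By (6), $dI_{j^mg_t}(j^m\tilde h_t)=0$ on $U$. Differentiating and applying $\theta$ gives
$$\mathfrak Au=\mathcal Bk,\qquad\text{where}\quad \mathcal Bk:=-\theta\,d^2I(j^mk,j^m\tilde h).$$
Outside $\operatorname{supp}k$ we have $g_t=g$, and so $\mathfrak Au=0$ there. Thus $\mathcal B$ is a differential operator of order at most $m$ that maps $C_c^\infty(U;S^2)$ into the global image of $\mathfrak A$.

The order zero pseudodifferential operator $Q=1-\mathfrak A\mathsf G\mathfrak A^*$ satisfies $Q\mathfrak A=0$. Hence $Q\mathcal B=0$, and so $\sigma_\xi(Q)\sigma_\xi(\mathcal B)=0$. By the form of $Q$, this implies
$$\operatorname{im}\sigma_\xi(\mathcal B)\subset\operatorname{im}\sigma_\xi(\mathfrak A)=E_\xi.\tag{7}$$

*Step 3: the symbol of $\mathcal B$.* Fix $Z,f$ as in (6) at $p$. For all metrics $g'$ near $g$ we have $dI_{j^m_pg'}\big(j^m_p(L_Zg'+fg')\big)=0$. Differentiating in the direction $k$ gives
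$$(\mathcal Bk)(p)=q\,j^m_p(L_Zk+fk).$$
Let $T$ be the transpose of the matrix $\partial Z(p)$. It is not scalar, because $\tilde h(p)$ is non-zero and trace free.

Take $k=\langle\xi,x\rangle^m\kappa$ near $p$, with $\kappa$ constant. Then
$$j^m_p(L_Zk+fk)\equiv m\,\xi^{m-1}(T\xi)\otimes\kappa\pmod{\xi^m\otimes S^2}.$$
So (7) gives
$$q\big(\xi^{m-1}(T\xi)\otimes S^2\big)\subset E_\xi\quad\text{for all }\xi\ne0.\tag{8}$$

*Step 4: the contradiction.* Put $\xi(t)=e^{tT}\xi$. The spaces $E_{\xi(t)}$ have constant dimension and are spanned by the vectors $q(\xi(t)^m\otimes\kappa)$. By (8), the derivatives of these vectors also lie in $E_{\xi(t)}$. Hence $E_{\xi(t)}$ is independent of $t$.

By the real Jordan form, $T$ has an invariant 2-plane $P$ on which it is not scalar. Choose $\xi\in P\setminus0$ that is not an eigenvector. Then $\xi(t)$ takes infinitely many directions, so the powers $\xi(t)^m$ span $S^mP$. It follows that $q(S^mP\otimes\mathring S)=E_\xi$, which has dimension $\tau$. This contradicts Lemma 4.

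**Formula (1).** Let $n\ge5$. Regard $W$ as a $(0,4)$-tensor, with linearisation $W'$, and let $h\cdot W$ be the sum of the contractions of $h$ with its four indices. Let $\Pi$ be the orthogonal projection of 4-tensors onto $V^\perp\subset\mathcal W$.

The operator $h\mapsto\Pi(W'h-\frac12h\cdot W)$ kills $fg$, because $W'(fg)=fW$. It kills $h=L_Xg$, because $L_XW=\nabla_XW+\frac12h\cdot W+B\cdot W$ with $B$ skew. By Lemma 2 it therefore equals $\mathfrak A$, up to an isomorphism $F\cong V^\perp$.

The first variation of curvature [D, §2] gives, for $\Psi\in\mathcal W$,
$$\langle W'h,\Psi\rangle=\big(2\nabla_c\nabla_bh_{ad}+2A_{bc}h_{ad}+h_{ae}W^e{}_{bcd}\big)\Psi^{abcd}.$$
Also $\frac12\langle h\cdot W,\Psi\rangle=2h_{ae}W^e{}_{bcd}\Psi^{abcd}$. Integration by parts shows that the adjoint is twice the operator (1). ∎

## 5. Proof of Theorem B

### 5.1 Finite type

The symbol of $D$ is injective for every complex $\zeta\ne0$. For $L$ and $\mathring L$, the equation $\zeta\odot X=cg$ forces $c=0$ by rank, and then $X=0$. For the constraints, the symbol on $(\alpha,X)$ consists, up to constants, of the images of $\alpha\,\zeta\otimes\zeta$ and $\zeta\odot X$ under the invertible map $k\mapsto k-(\operatorname{tr}k)g$.

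We use the following consequence of the Nullstellensatz. If a complex of finite free graded polynomial modules is exact at some term after evaluation at each complex $\zeta\ne0$, then it is exact there in all large degrees. Indeed, its homology there is supported at the origin.

The symbol of $D$ is the same in every orthonormal frame. So there is an $\ell$ such that every homogeneous symbol on $E$ of degree greater than $\ell$ is a left multiple of $\sigma(D)$. By induction on the order:

**(FT)** *Every operator on $E$ of order $\le N$ equals $R+SD$, with $R$ of order $\le\ell$ and $S$ of weight $\le N$.*

### 5.2 The optimal machine

Assume that $D$ is regular. Let $\mathcal M$ be the sheaf of scalar-valued differential operators on $E$, modulo those of the form $SD$. By (FT), it is locally finitely generated over $C^\infty$. Its fibre at $x$ is dual to the space of formal solutions at $x$.

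By Nakayama's lemma, lifts of a basis of one fibre generate $\mathcal M$ nearby. By regularity they form a basis of every nearby fibre, so they satisfy no relation. Thus $\mathcal M$ is the sheaf of sections of a vector bundle $\mathcal K^*$. Left composition with vector fields defines a flat connection on it. Let $d$ be the exterior derivative of the dual flat bundle $\mathcal K$.

Operators of order zero give a map $E^*\to\mathcal K^*$, with dual $\iota:\mathcal K\to E$. For a parallel section $z$, induction on the order of $R$ gives $R(\iota z)=\langle[R],z\rangle$. In particular $D\iota z=0$. Conversely, a local solution $X$ defines the parallel section $[R]\mapsto RX$. So $\iota$ identifies parallel sections with local solutions. A $C^\infty$-linear choice of representatives for $\mathcal M$ gives a differential operator $j:\Gamma(E)\to\Gamma(\mathcal K)$ that induces the inverse identification.

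An operator that kills all local solutions has zero class in $\mathcal M$. It therefore factors through $D$ locally, and globally by a partition of unity. Likewise, an operator on $\mathcal K$ of order $\le k$ that kills local parallel sections equals $R'd$, with $R'$ of order $\le k-1$. We obtain differential operators $H,a,b,c$ with
$$1-\iota j=HD,\qquad dj=aD,\qquad D\iota=bd,\qquad j\iota-1=cd.\tag{9}$$
As in [K1], put
$$\mathfrak A_0=(1-DH-ba,\ da).$$
By (9), $\mathfrak A_0D=0$.

Fix a fibre metric on $\mathcal K$. The Hodge star identifies $\ker d^*/\operatorname{im}d^*$, in degree one on $U$, with $H^{n-1}(U;\mathcal K^*\otimes\mathrm{or})$. If $D^*u=0$, then $d^*b^*u=\iota^*D^*u=0$. So we may define the charge
$$\mathcal Q(u)=[b^*u].$$

We need one observation: *if $\mathcal R$ is a differential operator with values in $\mathcal K$-valued 1-forms and $d^*\mathcal R=0$, then $\operatorname{Im}\mathcal R\subset\operatorname{im}d^*$.* To see this, split the argument of $\mathcal R$ by a partition of unity subordinate to a locally finite cover by balls, and use $H_c^{n-1}(\mathbb R^n)=0$ on each ball. The rest follows in three steps.

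* Taking $\mathcal R=b^*\mathcal P$ shows that the image of every machine $\mathcal P$ lies in $\ker\mathcal Q$.
* If $D^*u=0$ and $b^*u=d^*\psi$, then $\mathfrak A_0^*(u,\psi)=u-a^*b^*u+a^*d^*\psi=u$. Hence $\ker\mathcal Q=\operatorname{Im}\mathfrak A_0^*$.
* Let $d^*\omega=0$. Then $D^*a^*\omega=j^*d^*\omega=0$. By (9), $(ab-1-dc)d=0$. Applying the observation to $\mathcal R=(ab-1-dc)^*$ gives $\mathcal Q(a^*\omega)=[\omega]$. So $\mathcal Q$ is onto.

All these arguments preserve compact supports. For closed $M$, Poincaré duality identifies the cokernel with $H^1(M;\mathcal K)^*$.

### 5.3 Regularity gives a $\mathbb C$-exact machine

Let $M$ be closed. Call a polynomial row $\lambda(\zeta)$ with $\lambda\,\sigma(D)=0$ a syzygy. The syzygies form a finitely generated graded module. Near each complex $\zeta\ne0$, the symbol $\sigma(D)$ has a rational left inverse. So the values of the syzygies at $\zeta$ span the annihilator of $\operatorname{im}\sigma_\zeta(D)$. For large $N$, the syzygies of weight exactly $N$ already do so.

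These form a vector bundle. Let $\kappa$ be an operator of weight $N$ whose symbol lists them. Then $\kappa D$ has order at most $N-1$. By (FT), $\kappa D=R+SD$ with $R$ of order $\le\ell$ and $S$ of weight $\le N-1$.

The operator $R$ kills local solutions, so $R\iota=R'd$ with $R'$ of order $\le\ell-1$. By (9), $R=(RH+R'a)D$. The weight of $RH+R'a$ is bounded independently of $N$. Hence, for large $N$,
$$\mathfrak A_1=\kappa-S-RH-R'a$$
has the same symbol as $\kappa$ and satisfies $\mathfrak A_1D=0$. Taking $N$ also larger than the weight of $\mathfrak A_0$, the machine $(\mathfrak A_0,\mathfrak A_1)^*$ is $\mathbb C$-exact. Its image is still $\ker\mathcal Q$. This proves part 2 and one direction of part 1.

### 5.4 A $\mathbb C$-exact machine forces regularity

Work in a small chart around a point $p$, fix a large $N$, and let $\mathbf e(X)=(\partial^\gamma X)_{|\gamma|\le N}$. By (FT),
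$$\partial_i\mathbf e=\Gamma_i\mathbf e+S_iD,$$
with matrices $\Gamma_i$ and operators $S_i$ of weight $\le N+1$. For $|\gamma|<N$ we take the tautological rows.

Call a row of functions $\rho$ a *relation* if $\rho\,\mathbf e=SD$ for some $S$. The following are relations:

1. the components of $D$;
2. the rows of $\partial_i\Gamma_j-\partial_j\Gamma_i+\Gamma_j\Gamma_i-\Gamma_i\Gamma_j$;
3. the rows of $\partial_iR+R\Gamma_i$, whenever $R$ is a matrix of relations.

*Claim.* Suppose $R$ is a finite matrix of relations, and all rows in 1–3 are smooth linear combinations of the rows of $R$. Then $D$ is regular near $p$.

To prove this, consider the connection $\partial_i-\Gamma_i$. Along a curve on which $z$ is parallel, $Rz$ satisfies a linear homogeneous ODE, by 3. So $\ker R$ is a parallel subbundle. It is flat by 2. Its parallel sections have the form $\mathbf e(X)$, and $DX=0$ by 1. Conversely, the $N$-jet of a formal solution lies in $\ker R$ and determines that solution, by (FT). So the formal solution spaces all have dimension $\operatorname{rank}(\ker R)$. This proves the claim.

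Now let $\mathfrak A^*$ be a $\mathbb C$-exact machine. By §5.1, every syzygy at $p$ of large weight is a multiple of $\sigma(\mathfrak A)$. In the two weights $N+1$ and $N+2$, this says that a map into the bundle of syzygies is onto at $p$. So it remains true near $p$, with smooth quotients.

Suppose $\rho\,\mathbf e=SD$ with $S$ of weight $N+1$ or $N+2$. Then $\sigma(S)$ is a syzygy. Subtracting a suitable $T\mathfrak A$ from $S$ lowers its weight without changing $SD$.

Define $R$ by $R\,\mathbf e=(\partial^\gamma D_\beta)_{|\gamma|\le N-d_\beta}$. The relations 1–3 arise with weight $\le N+2$, and hence with weight $\le N$. So they are combinations of the rows of $R$. The claim completes the proof of part 1.

### 5.5 Regular backgrounds

Suppose $D$ has analytic coefficients. Choose $\Gamma_i$ and $S_i$ analytic. The ring of analytic germs at $p$ is Noetherian, so the module of analytic relations is finitely generated. Apply the claim to a matrix of generators.

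For the metrics of Theorem A, identity (5) shows that $\mathring L$, and hence $L$, has no non-zero formal solutions.

Finally, let $\Sigma$ be a smooth spacelike hypersurface, with unit normal $\nu$, in an analytic vacuum spacetime $(\bar M,\bar g)$. Up to bundle isomorphisms, $D(\alpha,X)$ is the first variation of $(g,K)$ along $\alpha\nu+X$; see [D, Appendix A]. We use the formal version of Moncrief's argument [M].

In Gaussian coordinates $\bar g=-dt^2+g_t$, a formal pair $(\alpha,X)$ at $p\in\Sigma$ has a unique formal extension $Z$ such that $\bar h=L_Z\bar g$ satisfies $\bar h(\partial_t,\cdot)=0$. Indeed, this condition reads $\partial_tZ^t=0$ and $g_{ij}\partial_tZ^j=\partial_iZ^t$. The variation of $(g,K)$ is then $(\bar h,\frac12\partial_t\bar h)|_{t=0}$.

The tensor $\bar h$ solves the linearised Einstein equations. Their tangential components express $\partial_t^2\bar h$ linearly through terms with at most one $t$-derivative. So $D(\alpha,X)=0$ formally if and only if $\bar h=0$ formally.

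Thus formal solutions of $D$ at $p$ correspond bijectively to formal Killing fields of $\bar g$ at $p$. The dimension of the latter space is constant by the analytic case, whose proof does not use the signature. ∎

## 6. Proof of Theorem C

Start with a metric that is Euclidean on a coordinate ball. In that ball choose concentric open shells $A_1,A_2,\dots$, with disjoint closures, shrinking to the centre. Choose a small closed ball outside $\overline{A_1}$, and one in each gap between consecutive shells.

By Lemma 3, an arbitrarily small perturbation supported in such a ball makes (E) hold at its centre. Choose the $i$-th perturbation with $C^i$-norm at most $\varepsilon2^{-i}$, for small $\varepsilon$. The resulting metric $g$ is smooth, and it is flat on each $A_i$. By (5), every local conformal Killing field vanishes near the centre of each small ball.

Let $D=\mathring L$ or $D=L$. Let $\chi_i$ be a radial function on $A_i$, equal to 1 near the inner boundary and to 0 near the outer one. Define $h_i=D(\chi_i\partial_1)$ on $A_i$, and extend it by zero. It is smooth, because $\partial_1$ is Killing on $A_i$.

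Near every point of $M$, the tensor $h_i$ lies in the image of $D$. Hence $\mathcal P^*h_i=0$ for every machine $\mathcal P$, and the functionals $\langle h_i,\cdot\rangle_{L^2}$ vanish on the images of all machines. It remains to show that they are linearly independent on $\ker D^*$.

Suppose a finite sum $\sum c_ih_i$ is orthogonal to $\ker D^*$. Since $D$ has injective symbol, this sum equals $DZ$ for a smooth vector field $Z$. On the connected region between the supports of $d\chi_i$ and $d\chi_{i+1}$, the field $Z$ is conformal Killing and vanishes on an open set. By unique continuation it vanishes on that whole region. The same holds on the exterior region.

So $Z$ vanishes near both boundary spheres of each $A_i$. On $A_i$, the field $Z-c_i\chi_i\partial_1$ is conformal Killing and vanishes near the outer boundary, so it vanishes identically. Near the inner boundary this gives $c_i=0$. ∎
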